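\documentclass[11pt,reqno,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A Sharp Approximate Barvinok--Pataki Theorem}
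\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the Barvinok--Pataki theorem, a feasible semidefinite program with $m$ equations has a solution whose blocks have ranks $r_j$ satisfying $\sum_j r_j^2=O(m)$. We determine how far this bound can be lowered when an additive error $\eps$ is allowed. For programs of trace one with constraint matrices of operator norm at most one, and for every choice of block dimensions $d_j$, the optimal bound on $\sum_j r_j^2$ is
\[
 \Theta\Bigl(\min\Bigl\{\sum_j d_j^2,\ m,\
 \frac{\log(2+\eps^2m)}{\eps^2}\Bigr\}\Bigr).
\]
For a single block, rank $O(\eps^{-1}\sqrt{\log(2+\eps^2m)})$ therefore suffices. This improves quadratically on the bound $O(\eps^{-2}\log m)$ that follows from the work of Barvinok and of So, Ye and Zhang. As an application, we find the sharp cost of replacing mixed messages by pure ones in one-way quantum communication.
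\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

How small can the rank of a solution to a semidefinite program be made? To state the question precisely, fix positive integers $\bd=(d_1,\ldots,d_K)$. Let $\cH_\bd$ be the space of self-adjoint block-diagonal matrices $X=X_1\oplus\cdots\oplus X_K$, where $X_j$ is $d_j\times d_j$. The entries may be real or complex; everything below applies to both fields. A \emph{state} is a positive-semidefinite matrix of trace one. We write $\ip AX=\tr(AX)$ and
\[
 \size(X)=\sum_{j=1}^K(\rank X_j)^2 .
\]
For a state $X$, this quantity is within a factor of two of the dimension of the smallest face of the positive cone of $\cH_\bd$ that contains $X$.

Barvinok \cite{Barvinok95} and Pataki \cite{Pataki} proved that, for every state $X$ and all $A_1,\ldots,A_m\in\cH_\bd$, there is a state $Y$ with
\[
 \ip{A_i}{Y}=\ip{A_i}{X}\quad(i\leq m),
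 \qquad \size(Y)\leq2(m+1).
\]
For one block this gives rank $O(\sqrt m)$. For blocks of dimension one it is, up to a constant factor, Carath\'eodory's theorem.

We study the approximate version. Let $\Phi(\bd,m,\eps)$ be the least integer with the following property: for every state $X\in\cH_\bd$ and all $A_1,\ldots,A_m\in\cH_\bd$ of operator norm at most one, some state $Y\in\cH_\bd$ satisfies
\begin{equation}\label{eq:approximation}
 \max_{i\leq m}\abs{\ip{A_i}{Y-X}}\leq\eps
\end{equation}
and $\size(Y)\leq\Phi(\bd,m,\eps)$.

The case of linear programming, in which every $d_j$ equals one, is well understood. Here a state is a probability vector and its size is the cardinality of its support. Random sampling gives $O(\eps^{-2}\log(2m))$, as shown by Alth\"ofer \cite{Althofer} and by Lipton and Young \cite{LY}. Using discrepancy theory in the spirit of Spencer's theorem \cite{Spencer}, Reis and Rothvoss \cite{RR} obtained the optimal bound $O(\eps^{-2}\log(2+\eps^2m))$.

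For a single large block, the standard tool is Gaussian sampling. Barvinok \cite[Chapter~V]{Barvinok02} showed that $m$ positive-semidefinite constraints can be preserved up to a factor $1\pm\eps$ in rank $O(\eps^{-2}\log(2m))$. So, Ye and Zhang \cite{SYZ} extended this to arbitrary target ranks. Applying these results to the matrices $I$ and $I+A_i$, and comparing with the exact theorem, gives a state satisfying \eqref{eq:approximation} of rank
\begin{equation}\label{eq:old}
 O\bigl(\min\{\sqrt m,\ \eps^{-2}\log(2m)\}\bigr).
\end{equation}
For relative error and positive-semidefinite constraints of rank one, Jain \cite{Jain} recently sharpened the logarithm and thereby obtained the optimal dimension in the Johnson--Lindenstrauss lemma. In that setting the factor $\eps^{-2}$ in the rank is necessary \cite{LN}.

For additive error, we show that the bound from linear programming governs the sum of the \emph{squares} of the ranks, whatever the block structure. Put
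\[
 D(m,\eps)=\min\Bigl\{m,\ \frac{\log(2+\eps^2m)}{\eps^2}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that, for all $\bd$, all $m\geq1$ and all $0<\eps\leq1/12$,
\[
 c\min\Bigl\{\sum_jd_j^2,\ D(m,\eps)\Bigr\}
 \leq\Phi(\bd,m,\eps)\leq
 C\min\Bigl\{\sum_jd_j^2,\ D(m,\eps)\Bigr\}.
\]
The upper bound holds for all $0<\eps\leq1$. At the cost of adding $Cs$ to it, one may also require $Y$ to agree exactly with $X$ on any $s$ prescribed real linear functionals.
\end{theorem}

\paragraph{\bf Remark.}
(i) For a single block of dimension $d$, the optimal rank is
\begin{equation}\label{eq:one-block}
 \Theta\Bigl(\min\Bigl\{d,\ \sqrt m,\
 \frac{\sqrt{\log(2+\eps^2m)}}{\eps}\Bigr\}\Bigr).
\end{equation}
For example, at $\eps=m^{-1/4}$ the bound \eqref{eq:old} is no better than the exact bound $O(\sqrt m)$, whereas \eqref{eq:one-block} is $O(m^{1/4}\sqrt{\log m})$. When $d\geq\sqrt m$, allowing an error reduces the worst-case rank by an unbounded factor precisely when $\eps\sqrt m\to\infty$.

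\smallskip

(ii) For $K$ blocks, the Cauchy--Schwarz inequality bounds the total rank of $Y$ by
\[
 O\bigl(\min\{D(m,\eps),\ \sqrt{K\,D(m,\eps)}\}\bigr).
\]

\smallskip

(iii) The exactly preserved functionals need no normalization. In particular, the value of an arbitrary linear objective can be kept unchanged. The lower bound remains true if $Y$ is allowed to be any element of $\cH_\bd$.

\subsection{Reducing the size by a constant factor}

The upper bound comes from the following statement, which is applied repeatedly.

\begin{theorem}\label{thm:step}
Let $X\in\cH_\bd$ be a state with $\size(X)=D$. Let $A_1,\ldots,A_m\in\cH_\bd$ have operator norm at most one, and let $L_1,\ldots,L_s\in\cH_\bd$ be arbitrary. If $D\geq128(s+1)$, then there is a state $X'$ such that
\[
 \size(X')\leq\frac{63}{64}D,
 \qquad
 \ip{L_\ell}{X'-X}=0\quad(\ell\leq s),
\]
and
\[
 \max_{i\leq m}\abs{\ip{A_i}{X'-X}}
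 \leq C\sqrt{\frac{\log(2+m/D)}{D}},
\]
where $C$ is a universal constant.
\end{theorem}

\subsection{Pure and mixed quantum messages}

In a one-way quantum protocol without shared randomness or entanglement, Alice receives an input $x$ and sends a state $X_x$ on $q$ qubits. Bob receives $y\in\{0,1\}^n$ and accepts with probability $\ip{M_y}{X_x}$, where $0\preceq M_y\preceq I$. The protocol is \emph{pure} if every $X_x$ has rank one.

Sampling from the eigenvectors of $X_x$, as in Newman's theorem \cite{Newman}, and then purifying makes any protocol pure. If acceptance probabilities may change by $\eps$, this costs $\log_2n+2\log_2(1/\eps)+O(1)$ additional qubits. Theorem~\ref{thm:main} halves both terms.

\begin{corollary}\label{cor:quantum}
Let $0<\eps\leq1$. For every one-way protocol with $q$ qubits there is a pure one-way protocol with
\[
 q+\tfrac12\log_2n+\log_2(1/\eps)+O(1)
\]
qubits whose acceptance probabilities differ from the original ones by at most $\eps$.
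\end{corollary}

\paragraph{\bf Remark.}
The coefficient $1/2$ cannot be lowered. At constant error, equality of $n$-bit strings has a protocol with $\frac12\log_2n+O(1)$ qubits, while pure protocols need $\log_2n-O(1)$ qubits; see \cite{Winter,LMW}.

\begin{proof}[Proof of Corollary~\ref{cor:quantum}]
For each $x$, apply Theorem~\ref{thm:main} to $X_x$ and the $2^n$ matrices $M_y$, with a single block. This gives a state $Y_x$ of rank at most $r=O(\sqrt n/\eps)$ such that $\abs{\ip{M_y}{Y_x-X_x}}\leq\eps$ for all $y$. Alice sends a purification of $Y_x$, which needs $\lceil\log_2r\rceil$ additional qubits. Bob measures $M_y\otimes I$.
\end{proof}

\subsection{Proof overview}

To lower the rank of $X$, we take a spectral part $S$ of $X$ and replace it by $S^{1/2}(I+Q)S^{1/2}$. Here $Q$ is a self-adjoint contraction with many eigenvalues equal to $-1$, chosen to be almost orthogonal to each matrix $S^{1/2}A_iS^{1/2}$. This update, and the construction of $Q$ by a matrix form of the Lovett--Meka walk \cite{LM}, are due to Jain \cite{Jain}, who treats one block and constraints of rank one. A related freezing of extreme eigenspaces appears in \cite{TSSMV}. We need a weighted version for several blocks and general constraints, and we prove it in full.

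Three choices lead to the rate in Theorem~\ref{thm:step}. Suppose that block $j$ of $X$ has rank $r_j$ and trace $p_j$, so that $\sum_jr_j^2=D$ and $\sum_jp_j=1$.

First, within a block we modify only the smaller half of the nonzero eigenvalues, each of which is $O(p_j/r_j)$. Leaving the top of the spectrum untouched is also the source of the gain in the Hutch++ trace estimator \cite{MMMW}.

Second, we run the walk in block $j$ with variance of order $1/r_j$ per unit time. All blocks then reach the boundary of the operator-norm ball on the same time scale, and block $j$ contributes $O(p_j^2/r_j^2)$ to the variance of each constraint.

Third, we modify only the blocks for which $p_j\leq2r_j^2/D$. These account for at least half of the size, and their total contribution to the variance is $O(\sum_jp_j/D)=O(1/D)$. The walk has $\Omega(D)$ available directions, so a small multiple of $D$ constraints can be frozen. This gives the factor $\sqrt{\log(2+m/D)}$.

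For the lower bound, we take a state $X$ that is scalar on each block and gives that block a trace proportional to the square of its dimension. If $Y$ has at most a quarter of the size of $X$, the projection onto $\ker Y$ distinguishes $Y$ from $X$ by $1/2$. This test depends on $Y$. We construct a random contraction, independent of $Y$, which distinguishes them by $t/2$ with probability at least $\frac14\exp(-Ct^2\size(X))$. The net theorem for half-spaces then supplies a short list of tests that works for all $Y$ at once.

\subsection{Notation}
Logarithms without a subscript are natural. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. A \emph{contraction} is a self-adjoint matrix of operator norm at most one. The letters $c$ and $C$ denote positive universal constants that may change between occurrences; numbered constants stay fixed. Block $j$ of a matrix $B_i$ is denoted by $B_{i,j}$.

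\section{The upper bound by iterated size reduction}\label{sec:iteration}

We first derive the upper bound in Theorem~\ref{thm:main} from Theorem~\ref{thm:step}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} given Theorem~\ref{thm:step}]
Represent the exactly preserved functionals by $L_1,\ldots,L_s\in\cH_\bd$, where $s=0$ is allowed. The choice $Y=X$ gives size at most $\sum_jd_j^2$.

Next, append $A_1,\ldots,A_m$ to the list $L_1,\ldots,L_s$ and apply Theorem~\ref{thm:step} for as long as its hypothesis holds. This yields a state of size less than $128(m+s+1)$ with no error at all.

It remains to prove the logarithmic bound. Let $C_0\geq2$ be a large constant and set
\[
 D_*=\max\Bigl\{128(s+1),\
 C_0\frac{\log(2+\eps^2m)}{\eps^2}\Bigr\}.
\]
Starting from $X$, apply Theorem~\ref{thm:step} until the size first falls below $D_*$, and call the resulting state $Y$. It agrees with $X$ on every $L_\ell$.

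Number the steps backwards from the last one, beginning with $\nu=0$. The state entering step $\nu$ has size at least $(64/63)^\nu D_*$. Hence
\[
 \max_{i\leq m}\abs{\ip{A_i}{Y-X}}
 \leq C\sqrt{\frac{\log(2+m/D_*)}{D_*}}
 \sum_{\nu\geq0}\Bigl(\frac{63}{64}\Bigr)^{\nu/2}.
\]
Since $D_*\geq\eps^{-2}$, we have $\log(2+m/D_*)\leq\log(2+\eps^2m)$. The right-hand side is therefore at most $C\eps/\sqrt{C_0}$, which is at most $\eps$ when $C_0$ is large enough. Taking the best of the three constructions completes the proof.
\end{proof}

\section{Proof of the size reduction theorem}\label{sec:step}

Given positive integers $\bk=(k_j)$, equip $\cH_\bk$ with the Euclidean norm
\[
 |Q|_\bk=\Bigl(\sum_jk_j\|Q_j\|_F^2\Bigr)^{1/2}.
\]
With respect to this norm, the functional $Q\mapsto\ip BQ$ has norm
\[
 |B|_\bk^*=\Bigl(\sum_j\frac{\|B_j\|_F^2}{k_j}\Bigr)^{1/2}.
\]
The next proposition is proved in Section~\ref{sec:walk}. For one block and positive-semidefinite matrices $B_i$ of rank one, with no subspace restriction, it is \cite[Proposition~3.1]{Jain}.

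\begin{proposition}\label{prop:contraction}
Let $\Delta=\sum_jk_j^2$, let $B_1,\ldots,B_m\in\cH_\bk$, and let $\cU\subseteq\cH_\bk$ be a real subspace of codimension at most $\Delta/16$. There is a contraction $Q\in\cU$ such that
\[
 \sum_jk_j\dim\ker(I+Q_j)\geq\frac\Delta8
\]
and
\[
 \abs{\ip{B_i}{Q}}\leq C\sqrt{\log(2+m/\Delta)}\;|B_i|_\bk^*
 \qquad(i\leq m).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:step} given Proposition~\ref{prop:contraction}]
Let $r_j=\rank X_j$ and $p_j=\tr X_j$, and put
\[
 J=\{j:\ r_j\geq1\text{ and }p_j\leq2r_j^2/D\}.
\]
If $j\notin J$, then $r_j^2\leq Dp_j/2$. As $\sum_jp_j=1$, it follows that $\sum_{j\in J}r_j^2\geq D/2$.

For $j\in J$, let $k_j=\lceil r_j/2\rceil$. Let $E_j$ be spanned by orthonormal eigenvectors for the $k_j$ smallest nonzero eigenvalues of $X_j$, and let $S_j$ be the restriction of $X_j$ to $E_j$. At least $r_j-k_j+1\geq k_j$ eigenvalues of $X_j$ are as large as $\|S_j\|$. Thus
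\begin{equation}\label{eq:small-eigenvalues}
 \|S_j\|\leq\frac{p_j}{k_j},
 \qquad\text{and}\qquad
 \Delta:=\sum_{j\in J}k_j^2\geq\frac D8 .
\end{equation}
Put $\bk=(k_j)_{j\in J}$ and identify $\cH_\bk$ with the elements of $\cH_\bd$ supported on $\bigoplus_{j\in J}E_j$. In particular, $S=\bigoplus_{j\in J}S_j$ belongs to $\cH_\bk$.

Let $B_i=S^{1/2}A_iS^{1/2}$. The block $B_{i,j}$ acts on a space of dimension $k_j$ and has operator norm at most $p_j/k_j$. Hence $\|B_{i,j}\|_F^2\leq p_j^2/k_j$, and the definition of $J$ gives
\begin{equation}\label{eq:variance}
 (|B_i|_\bk^*)^2
 \leq\sum_{j\in J}\frac{p_j^2}{k_j^2}
 \leq4\sum_{j\in J}p_j\cdot\frac{p_j}{r_j^2}
 \leq\frac8D .
\end{equation}
Let $\cU$ consist of those $Q\in\cH_\bk$ for which
\[
 \ip SQ=0,
 \qquad
 \ip{S^{1/2}L_\ell S^{1/2}}{Q}=0\quad(\ell\leq s).
\]
Its codimension is at most $s+1\leq D/128\leq\Delta/16$. Take $Q$ from Proposition~\ref{prop:contraction} and define
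\[
 X'=X+S^{1/2}QS^{1/2}=(X-S)+S^{1/2}(I+Q)S^{1/2}.
\]
The two summands in the last expression are positive semidefinite and have orthogonal ranges. Since $Q\in\cU$, the matrix $X'$ has trace one and agrees with $X$ on each $L_\ell$. By \eqref{eq:small-eigenvalues} and \eqref{eq:variance},
\[
 \abs{\ip{A_i}{X'-X}}=\abs{\ip{B_i}Q}
 \leq C\sqrt{\frac{\log(2+m/D)}{D}} .
\]

Finally, let $n_j=\dim\ker(I+Q_j)$ for $j\in J$. Because $S_j$ is invertible on $E_j$, we have $\rank X_j'=r_j-n_j$. Since $n_j\leq k_j\leq r_j$,
\[
 (r_j-n_j)^2\leq r_j^2-r_jn_j\leq r_j^2-k_jn_j .
\]
The blocks outside $J$ have not changed. Summing over $j$ gives $\size(X')\leq D-\Delta/8\leq63D/64$.
\end{proof}

\section{Construction of the block-diagonal contraction}\label{sec:walk}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
Discard the matrices $B_i$ that vanish and rescale the others so that $|B_i|_\bk^*=1$. Set
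\[
 T=16,\qquad b=\sqrt{32\log(64+32m/\Delta)},
\]
so that $b\leq C\sqrt{\log(2+m/\Delta)}$. We work in the symmetric convex set
\[
 \mathcal K=\{Q\in\cU:\ \|Q\|\leq1,\ \abs{\ip{B_i}Q}\leq b
 \text{ for all }i\}.
\]
For $Q\in\mathcal K$, let $z_j(Q)=\dim\ker(I-Q_j^2)$, and put
\[
 z(Q)=\sum_jk_jz_j(Q),
 \qquad
 N(Q)=\#\{i:\ \abs{\ip{B_i}Q}=b\}.
\]
It is enough to find $Q\in\mathcal K$ with $z(Q)\geq\Delta/4$, since then one of $Q$ and $-Q$ has the required properties.

\medskip
\paragraph{\bf The free directions.}
Let $\cV(Q)$ be the space of all $H\in\cU$ that vanish on $\ker(I-Q^2)$ and satisfy $\ip{B_i}H=0$ whenever $\abs{\ip{B_i}Q}=b$. The self-adjoint $k\times k$ matrices that vanish on a given subspace of dimension $z$ form a real vector space of dimension at least $(k-z)^2/2\geq k^2/2-kz$. Summing over the blocks, and subtracting the remaining linear conditions, we get
\begin{equation}\label{eq:free}
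 \dim\cV(Q)\geq\frac\Delta2-z(Q)-\frac\Delta{16}-N(Q).
\end{equation}

\medskip
\paragraph{\bf The walk.}
Let $(W_t)$ be standard Brownian motion in $(\cH_\bk,|\cdot|_\bk)$. We define a continuous process $(Q_t)$ in stages, starting at $Q_0=0$. During a stage that begins at a stopping time $\tau$, set
\[
 Q_t=Q_\tau+\Pi(W_t-W_\tau),
\]
where $\Pi$ is the orthogonal projection onto $\cV(Q_\tau)$ for the norm $|\cdot|_\bk$. The stage ends when a further eigenvalue reaches $\pm1$ or a further quantity $\ip{B_i}{Q_t}$ reaches $\pm b$. If this never happens, the stage lasts forever.

Eigenvectors with eigenvalue $\pm1$ keep that eigenvalue from then on, and quantities that have reached $\pm b$ stay there. Thus there are at most $\sum_jk_j+m+1$ stages, the process remains in $\mathcal K$, and the spaces $\cV(Q_t)$ decrease with $t$. We have
\[
 Q_t=\int_0^t\Pi_u\,dW_u,
\]
where $(\Pi_u)$ is predictable and, apart from finitely many times, $\Pi_u$ is the orthogonal projection onto $\cV(Q_u)$.

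\medskip
\paragraph{\bf Few directions remain.}
Every contraction $Q$ satisfies $|Q|_\bk^2\leq\sum_jk_j^2=\Delta$. By the It\^o isometry and the monotonicity of $\cV(Q_t)$,
\[
 \Delta\geq\E|Q_T|_\bk^2
 =\E\int_0^T\dim\cV(Q_u)\,du
 \geq T\,\E\dim\cV(Q_T).
\]
Hence $\E\dim\cV(Q_T)\leq\Delta/16$.

\medskip
\paragraph{\bf Few constraints are tight.}
Since $|B_i|_\bk^*=1$, the continuous martingale $\ip{B_i}{Q_t}$ has quadratic variation at most $T$ on $[0,T]$. The exponential inequality for continuous martingales \cite[Chapter~IV]{RY} bounds the probability that it reaches $\pm b$ in this interval by $2e^{-b^2/(2T)}$. Therefore
\[
 \E N(Q_T)\leq\frac{2m}{64+32m/\Delta}\leq\frac\Delta{16}.
\]

Taking expectations in \eqref{eq:free} now gives
\[
 \E z(Q_T)\geq\frac\Delta2-\frac{3\Delta}{16}>\frac\Delta4,
\]
so some outcome of $Q_T$ is as required.
\end{proof}

\section{The matching lower bound}\label{sec:lower}

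We need a random contraction whose linear functionals have Gaussian-type lower bounds on their tails. A block-diagonal Gaussian matrix is not suitable as it stands: when there are many small blocks, normalizing its operator norm loses a logarithm. We therefore apply a Lipschitz cutoff in each block. The tail estimate then follows from Le Cam's two-point argument with the Hellinger affinity.

\begin{lemma}\label{lem:test}
Let $\Delta=\sum_jk_j^2$. There is a random contraction $A\in\cH_\bk$ such that, for all $H,Z\in\cH_\bk$ with $\|H\|\leq1/4$,
\[
 \Prob\{\ip AZ\geq\ip HZ\}\geq\tfrac14\exp(-C\|H\|^2\Delta).
\]
\end{lemma}

\begin{proof}
For a probability density $f$ on a Euclidean space, write
\[
 \beta_f(h)=\int\sqrt{f(x+h)f(x-h)}\,dx .
\]

We begin with one block of dimension $k$. Let $G$ be a standard Gaussian vector in the space of self-adjoint $k\times k$ matrices with the Frobenius norm. Since $\E\|G\|\leq C\sqrt k$, we can choose $a=C_1\sqrt k$, with $C_1\geq1$, such that $\Prob\{\|G\|\leq a/4\}\geq1/2$. Define
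\[
 \psi(x)=\max\{1-\|x\|/a,\,0\},
 \qquad
 f(x)=\frac{\psi(x)^2\gamma(x)}{\E\psi(G)^2},
\]
where $\gamma$ is the density of $G$. We claim that
\begin{equation}\label{eq:affinity}
 \beta_f(h)\geq\exp(-C\|h\|_F^2)
 \qquad\text{whenever }\|h\|\leq a/4.
\end{equation}

Write $\psi_\pm=\psi(G\pm h)$ and $v=\|h\|_F^2$. Then
\[
 \beta_f(h)=e^{-v/2}\rho,
 \qquad\text{where}\quad
 \rho=\frac{\E[\psi_+\psi_-]}{\E\psi(G)^2}.
\]
On the event $\|G\|\leq a/4$, each of $\psi_+$, $\psi_-$ and $\psi(G)$ is at least $1/2$. Hence $1/8\leq\E\psi(G)^2\leq1$ and $\rho\geq1/8$. Since $\psi$ is even,
\[
 \E\psi_\pm^2=e^{-v/2}\,\E\bigl[\psi(G)^2\cosh\ip Gh\bigr]
 \geq e^{-v/2}\,\E\psi(G)^2 .
\]
We also have $\abs{\psi_+-\psi_-}\leq2\|h\|/a\leq2\sqrt v$. The identity $2\psi_+\psi_-=\psi_+^2+\psi_-^2-(\psi_+-\psi_-)^2$ now gives $\rho\geq e^{-v/2}-16v\geq1-17v$. Thus $\rho\geq\max\{1/8,\,1-17v\}\geq e^{-Cv}$, which proves \eqref{eq:affinity}.

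For general $\bk$, draw independent matrices $M_j$ from the densities just constructed, with $k=k_j$, and set
\[
 A=\bigoplus_j\frac{M_j}{C_1\sqrt{k_j}} .
\]
Then $A$ is a contraction and its density $F$ is even. The affinity is multiplicative over independent blocks, and it is unchanged when the variable and the shift are rescaled together. Applying \eqref{eq:affinity} with $h=C_1\sqrt{k_j}H_j$ in block $j$, we obtain
\[
 \beta_F(H)\geq\exp\Bigl(-C\sum_jk_j\|H_j\|_F^2\Bigr)
 \geq\exp(-C\|H\|^2\Delta).
\]
Split the integral defining $\beta_F(H)$ according to the sign of $\ip xZ$, and apply the Cauchy--Schwarz inequality to each part. This gives
\[
 \beta_F(H)\leq
 \Prob\{\ip AZ\geq\ip HZ\}^{1/2}
 +\Prob\{\ip AZ\leq-\ip HZ\}^{1/2}.
\]
The two probabilities are equal because $F$ is even, and the lemma follows.
\end{proof}

We will also use the net theorem for half-spaces \cite{HW,BEHW}. Let $\mu$ be a Borel probability measure on $\R^N$ and let $0<\eta\leq1/2$. The theorem states that there is a set of at most $CN\eta^{-1}\log(1/\eta)$ points in the support of $\mu$ which meets every closed half-space of measure at least $\eta$.

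\begin{proposition}\label{prop:hard}
There is a universal constant $C_2\geq1$ with the following property. Let $\Delta=\sum_jk_j^2$ and $0<t\leq1/4$. There are a state $X\in\cH_\bk$ and a set $\mathcal A\subseteq\cH_\bk$ of at most $C_2\Delta e^{C_2t^2\Delta}$ contractions such that
\[
 \max_{A\in\mathcal A}\ip A{X-Y}\geq t/2
\]
for every $Y\in\cH_\bk$ with $\size(Y)\leq\Delta/4$.
\end{proposition}

\begin{proof}
Let $X_j=(k_j/\Delta)I$, so that $\tr X=1$. Suppose that $Y$ has block ranks $r_j$ with $\sum_jr_j^2\leq\Delta/4$, and let $P\in\cH_\bk$ be the orthogonal projection onto $\ker Y$. By the Cauchy--Schwarz inequality,
\[
 \ip P{X-Y}=\frac1\Delta\sum_jk_j(k_j-r_j)\geq\frac12 .
\]
Apply Lemma~\ref{lem:test} with $H=tP$ and $Z=X-Y$. It shows that the half-space
\[
 \{A\in\cH_\bk:\ \ip A{X-Y}\geq t/2\}
\]
has measure at least $\eta=\frac14e^{-Ct^2\Delta}$ under the law of the random contraction. This law does not depend on $Y$, and the real dimension of $\cH_\bk$ is at most $\Delta$. The net theorem therefore provides at most $C\Delta\eta^{-2}$ contractions that meet all these half-spaces.
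\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $M=\min\{\sum_jd_j^2,\ D(m,\eps)\}$, and let $c_0\in(0,1)$ be a small constant to be chosen. Every state has size at least one, so we may assume that $c_0M\geq1$.

We first choose integers $0\leq k_j\leq d_j$ such that $\Delta=\sum_jk_j^2$ satisfies
\[
 c_0M/4\leq\Delta\leq c_0M .
\]
To do this, start from $(1,0,\ldots,0)$ and increase one entry by one at a time until $\bd$ is reached. Each move multiplies the sum of squares by at most four, so the last vector with $\Delta\leq c_0M$ works. Omit the blocks with $k_j=0$, and apply Proposition~\ref{prop:hard} with $t=3\eps$.

We check that $\abs{\mathcal A}\leq m$. Put $x=\eps^2m$. Then
\[
 \eps^2\Delta\leq c_0\log(2+x),
 \qquad
 \frac\Delta m\leq c_0\min\Bigl\{1,\frac{\log(2+x)}x\Bigr\}.
\]
If $9C_2c_0\leq1/2$, it follows that
\[
 \frac{\abs{\mathcal A}}m
 \leq C_2c_0\min\Bigl\{1,\frac{\log(2+x)}x\Bigr\}\sqrt{2+x}.
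\]
The function of $x$ on the right is bounded on $(0,\infty)$. Hence $\abs{\mathcal A}\leq m$ when $c_0$ is small enough.

Extend $X$ and the elements of $\mathcal A$ by zero to $\cH_\bd$, and add zero matrices to obtain exactly $m$ constraints. Let $Y\in\cH_\bd$ have size at most $\Delta/4$. Compressing each $Y_j$ to its leading $k_j\times k_j$ corner does not increase its rank and does not change any $\ip AY$ with $A\in\mathcal A$. By Proposition~\ref{prop:hard}, some constraint has error at least $3\eps/2>\eps$. Therefore
\[
 \Phi(\bd,m,\eps)>\frac\Delta4\geq\frac{c_0M}{16}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Althofer}
I.~Alth\"ofer, \emph{On sparse approximations to randomized strategies and convex combinations}, Linear Algebra Appl. \textbf{199} (1994), 339--355.

\bibitem{Barvinok95}
A.~Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. \textbf{13} (1995), 189--202.

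\bibitem{Barvinok02}
A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics, vol.~54, American Mathematical Society, 2002.

\bibitem{BEHW}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth, \emph{Learnability and the Vapnik--Chervonenkis dimension}, J. ACM \textbf{36} (1989), 929--965.

\bibitem{HW}
D.~Haussler and E.~Welzl, \emph{$\eps$-nets and simplex range queries}, Discrete Comput. Geom. \textbf{2} (1987), 127--151.

\bibitem{Jain}
V.~Jain, \emph{The sharp dimension bound in the Johnson--Lindenstrauss lemma}, arXiv:2608.13782, 2026.

\bibitem{LMW}
O.~Lalonde, N.~S. Mande, and R.~de~Wolf, \emph{Tight bounds for the randomized and quantum communication complexities of equality with small error}, Proceedings of FSTTCS, 2023.

\bibitem{LN}
K.~G. Larsen and J.~Nelson, \emph{Optimality of the Johnson--Lindenstrauss lemma}, Proceedings of FOCS, 2017, pp.~633--638.

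\bibitem{LY}
R.~J. Lipton and N.~E. Young, \emph{Simple strategies for large zero-sum games with applications to complexity theory}, Proceedings of STOC, 1994, pp.~734--740.

\bibitem{LM}
S.~Lovett and R.~Meka, \emph{Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. \textbf{44} (2015), 1573--1582.

\bibitem{MMMW}
R.~A. Meyer, C.~Musco, C.~Musco, and D.~P. Woodruff, \emph{Hutch++: optimal stochastic trace estimation}, Symposium on Simplicity in Algorithms, 2021, pp.~142--155.

\bibitem{Newman}
I.~Newman, \emph{Private vs.\ common random bits in communication complexity}, Inform. Process. Lett. \textbf{39} (1991), 67--71.

\bibitem{Pataki}
G.~Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. \textbf{23} (1998), 339--358.

\bibitem{RR}
V.~Reis and T.~Rothvoss, \emph{Approximate Carath\'eodory bounds via discrepancy theory}, arXiv:2207.03614, 2022.

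\bibitem{RY}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third ed., Springer, 1999.

\bibitem{SYZ}
A.~M.-C. So, Y.~Ye, and J.~Zhang, \emph{A unified theorem on SDP rank reduction}, Math. Oper. Res. \textbf{33} (2008), 910--920.

\bibitem{Spencer}
J.~Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem{TSSMV}
U.~Tantipongpipat, S.~Samadi, M.~Singh, J.~Morgenstern, and S.~Vempala, \emph{Multi-criteria dimensionality reduction with applications to fairness}, Advances in Neural Information Processing Systems, vol.~32, 2019.

\bibitem{Winter}
A.~Winter, \emph{Quantum and classical message identification via quantum channels}, Quantum Inf. Comput. \textbf{4} (2004), 563--578.

\end{thebibliography}

\end{document}
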